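\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tM}{\widetilde{M}}

\title{Taut foliations on Dehn fillings: transversality and the Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a $\Q$-homology solid torus. We show that once $p$ exceeds an explicit linear function of the Thurston norm of $X$, the core of the filling $X(p/q)$ can be isotoped to be transverse to any given co-oriented taut foliation, or to lie in one of its leaves. In this range, Hu's computation of the Euler class therefore applies to all taut foliations. We deduce that the slopes whose fillings carry a taut foliation with zero Euler class form a nowhere dense set, with no transversality assumption. For knots in $S^3$, we answer a question of Boyer, Gordon, Hu and McCoy for all but finitely many slopes on each knot. We also show that no non-integral surgery with $|p/q|>2g-1$ carries an orientable Anosov flow.
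\end{abstract}

\maketitle

\section{Introduction}

All foliations of $3$-manifolds in this article have co-dimension one, are co-oriented and are of class $C^{\infty,0}$. The L-space Conjecture \cite{BGW,Juh} predicts that a $\Q$-homology sphere with a taut foliation $\Fo$ has a left-orderable fundamental group. Thurston's universal circle confirms this whenever the Euler class $e(\Fo)$ vanishes \cite{CD,BH}. It is therefore of interest to know which Dehn fillings carry a taut foliation with zero Euler class.

Hu \cite{Hu} studied this problem for foliations that are transverse to the core of the filling solid torus. Most known constructions produce such foliations, but an obstruction that assumes transversality says nothing about the remaining ones. Our main result shows that for most slopes the assumption costs nothing.

\subsection{When is the core transverse?}
Let $X$ be a $\Q$-homology solid torus with rational longitude $\lambda$ and a meridian $\mu$. We write $k$ for the order of $\lambda$ in $H_1(X)$ and $\x$ for the Thurston norm of a generator of $H_2(X,\partial X)$. For the exterior of a knot of genus $g\geq1$ in a $\Z$-homology sphere, $k=1$ and $\x=2g-1$. The filling $X(p/q)=X\cup N$ is taken along $p\mu+q\lambda$ with $p>0$, and $K$ denotes the core of the solid torus $N$.

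By a \emph{reflection} of a taut foliation we mean a deck transformation of the universal cover that interchanges two distinct non-separated leaves.

\begin{theorem}\label{thm:main}
Let $\Fo$ be any taut foliation on $X(p/q)$, and suppose that
\[
kp>\max\{2,\,9\x\}.
\]
\begin{enumerate}
\item The core $K$ is isotopic to a closed transversal of $\Fo$ or to a curve in a leaf.
\item After an isotopy and a Denjoy blow-up of at most one leaf, $\Fo$ becomes a taut foliation with the same Euler class that meets $N$ in meridian disks.
\end{enumerate}
If $\Fo$ has no reflection, it is enough to assume that $kp>\max\{2,3\x\}$.
\end{theorem}

The manifold $X$ is not assumed to be hyperbolic or fibered. In terms of the rational genus $\|K\|=\x/2kp$ of \cite{CG}, the theorem applies to every knot in a $\Q$-homology sphere that has order at least $3$ in homology and satisfies $\|K\|<1/18$.

The criterion of \cite[Theorem 1.4]{Hu} now extends to arbitrary taut foliations.

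\begin{theorem}\label{thm:euler}
Let $X$ be the exterior of a knot of genus $g\geq1$ in a $\Z$-homology sphere, and let $p>9(2g-1)$. The Euler class of any taut foliation on $X(p/q)$ is Poincar\'e dual to $\pm(aq-1)[K]$ for an odd integer $a$ with $|a|\leq 2g-1$. It vanishes if and only if $aq\equiv1\pmod p$. In particular, at most $4g$ of the $p$ classes in $H^2(X(p/q))$ are Euler classes of taut foliations.
\end{theorem}

\subsection{Restrictions on the filling slopes}
Let $\mathcal{Z}_X$ be the set of slopes $\alpha\neq\lambda$ for which $X(\alpha)$ carries a taut foliation with zero Euler class. Hu proved that the slopes realized by foliations transverse to the core form a nowhere dense set \cite[Theorems 1.12 and 5.2]{Hu}. The same is true of the whole of $\mathcal Z_X$.

\begin{theorem}\label{thm:slopes}
Let $X$ be any $\Q$-homology solid torus. If $p/q\in\mathcal Z_X$ and $kp>\max\{2,9\x\}$, then $aq\equiv1\pmod p$ for an integer $a$ with $|a|\leq\x/k$. Moreover:
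\begin{enumerate}
\item The closure of $\mathcal Z_X$ in $\R\cup\{\frac10\}$ is countable. In particular, $\mathcal Z_X$ is nowhere dense.
\item Only finitely many non-integral slopes in $\mathcal Z_X$ lie outside $(-\frac{\x}{k}-1,\frac{\x}{k}+1)$.
\end{enumerate}
\end{theorem}

\subsection{Surgeries on knots in $S^3$}
The closest earlier result without a transversality assumption is due to Boyer, Gordon, Hu and McCoy \cite[Theorem 1.3]{BGHM}. Using Heegaard Floer homology, they showed that for a knot of genus $g$ in $S^3$, a slope with $|p/q|>2g-1$ and $q$ even is not in $\mathcal Z_X$. They asked whether ``$q$ even'' can be weakened to ``$|q|>1$'' \cite[Question 1.8]{BGHM}.

\begin{theorem}\label{thm:S3}
Let $X$ be the exterior of a knot of genus $g\geq 1$ in $S^3$, and let $|p/q|>2g-1$ and $|q|>1$. If $X(p/q)$ carries a taut foliation $\Fo$ with $e(\Fo)=0$, then $|q|\in\{3,5,7\}$, $p\leq9(2g-1)$, and $\Fo$ has a reflection.
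\end{theorem}

Call an Anosov flow \emph{orientable} if its stable and unstable bundles are orientable. On $X(p/q)$ as above, this is automatic when $p$ is odd.

\begin{corollary}\label{cor:anosov}
Let $X$ be the exterior of a knot of genus $g\geq1$ in $S^3$. If $|p/q|>2g-1$ and $|q|>1$, then $X(p/q)$ carries no orientable Anosov flow, and no $\R$-covered taut foliation with zero Euler class.
\end{corollary}

For the figure-eight knot, Yu \cite{Yu} has excluded Anosov flows on all non-integral surgeries.

\begin{remark}[What remains open]
Theorem \ref{thm:S3} does not settle the question of \cite{BGHM} completely. For each knot it leaves at most $24(2g-1)$ slopes undecided. These would be covered if the constant $9$ in Theorem \ref{thm:main} could be replaced by $3$ for all foliations. We have not been able to prove this, and we do not claim that $9$ is optimal.
\end{remark}

The proof of Theorem \ref{thm:main} adapts Gabai's thin position \cite{Gab87} to a foliation, where there is no global height function. The M\"obius bands that appear in it are versions of Scharlemann cycles of length two \cite{Sch}. Knots of small rational genus have been studied through their intersections with compact surfaces by Baker \cite{Bak} and by Calegari and Gordon \cite{CG}. See also \cite{BT} for the case of norm-minimizing surfaces. The use of the universal circle to control stabilizers of non-separated leaves appears in work of Kano \cite{Kan}.

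\subsection*{Organization of the paper}
In \S\ref{sec:leaf} we prove a lemma on deck transformations that interchange two leaves. Thin position for the core is developed in \S\ref{sec:thin}, and Theorem \ref{thm:main} is proved in \S\ref{sec:count}. The results on Euler classes are deduced in \S\ref{sec:euler}.

\section{The action on the leaf space}\label{sec:leaf}

\subsection{Conventions}
Curves and surfaces are tame, isotopies are topological, and transversality is read in foliation charts. A closed transversal in this sense has a neighborhood foliated by disks. An isotopy then makes the foliation $C^{\infty,0}$, smoothly taut and standard on that neighborhood, without changing its Euler class \cite{Cal,KR19,CKR}.

Let $\Fo$ be a taut foliation on a $\Q$-homology sphere $M$. We use the classical theorems of Novikov and Palmeira; see \cite{CC}. The universal cover $\tM$ is $\R^3$, the group $\pi_1(M)$ is torsion-free, and leaves are $\pi_1$-injective. Each leaf in $\tM$ is a separating plane, and no transversal meets it twice.

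For leaves in $\tM$, write $L<L'$ if a positive transversal runs from $L$ to $L'$. This partial order is invariant under $\pi_1(M)$. Two leaves are \emph{comparable} if $L\leq L'$ or $L'\leq L$. Since leaves separate,
\begin{equation}\label{eq:between}
\text{if $L\leq L'\leq L''$, then every transversal from $L$ to $L''$ meets $L'$.}
\end{equation}

\subsection{Elements that interchange two leaves}
Since $b_1(M)=0$, the foliation has no invariant transverse measure, and its leaves are hyperbolic by Candel's theorem \cite{Can}. Hence it has a universal circle (\cite[\S6]{CD}; see also \cite[\S6]{BH}). This is a circle with an action of $\pi_1(M)$, together with an equivariant family of monotone maps $\phi_L$ onto the ideal boundaries $\partial_\infty L$ of the leaves in $\tM$. The \emph{core} of $\phi_L$ is the set on which it is not locally constant. If $L$ and $L'$ are incomparable, then $\phi_L$ sends the core of $\phi_{L'}$ to a single point.

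\begin{lemma}\label{lem:swap}
Suppose that $\gamma\in\pi_1(M)$ satisfies $\gamma L=L'$ and $\gamma L'=L$, and that $\gamma^2$ is represented by a simple closed curve in the leaf $L/\mathrm{Stab}(L)$.
\begin{enumerate}
\item If $L$ and $L'$ are comparable, then $\gamma=1$.
\item Otherwise the stabilizer of the set $\{L,L'\}$ is infinite cyclic, and $\gamma$ generates it.
\end{enumerate}
\end{lemma}

\begin{proof}
An essential simple closed curve on an orientable surface is not a proper power. In case (1) we have $L=L'$, because $\gamma$ preserves the order. So $\gamma\in\mathrm{Stab}(L)$, which forces $\gamma^2=1$ and hence $\gamma=1$.

In case (2), the group $\mathrm{Stab}(L)\cap\mathrm{Stab}(L')$ fixes the point of $\partial_\infty L$ determined by the core of $\phi_{L'}$. A Fuchsian group that fixes an ideal point is cyclic. The stabilizer of $\{L,L'\}$ is thus nontrivial, torsion-free and virtually cyclic, so it is infinite cyclic. Let $\delta$ generate it, and write $\gamma=\delta^j$. Then $\gamma^2=(\delta^2)^j$ with $\delta^2\in\mathrm{Stab}(L)$, so $j=\pm1$.
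\end{proof}

\section{Thin position for the core}\label{sec:thin}

In this section and the next, $M=X(p/q)$ and $n=kp$. We assume that $n>\max\{2,3\x\}$ and that $K$ is isotopic neither to a closed transversal nor into a leaf.

\subsection{Notation and general position}
The class $[K]$ has order $n$ in $H_1(M)$. Let $F$ be a connected norm-minimizing surface generating $H_2(X,\partial X)$, with $k$ coherently oriented boundary components. Extending it radially across $N$ gives a map $f\colon F\to M$. This map embeds the interior of $F$ in $M\setminus K$, and each boundary component covers $K$ with degree $p$, preserving orientation.

The surface $F$ is not a disk, since $\pi_1(M)$ is torsion-free and $n>1$. So $\x=-\chi(F)\geq k-2$. If $p=1$, this would contradict $k>\max\{2,3\x\}$. Hence
\begin{equation}\label{eq:p2}
p\geq2.
\end{equation}

Consider the knots isotopic to $K$ that consist of finitely many arcs, each of which is \emph{ascending} (positively transverse), \emph{descending} (negatively transverse) or \emph{horizontal} (contained in a leaf). Let $2b$ be the number of changes between ascending and descending as one goes around the knot, ignoring horizontal arcs. Unless the whole knot is horizontal, each horizontal arc can be removed by tilting it in a product neighborhood, and this does not change $b$. By our assumption, $b\geq1$.

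We fix a position of $K$ that minimizes $b$ and has no horizontal arcs. It has $b$ maxima and $b$ minima. Parametrize $K$ by $\R/\Z$, choose a lift $\tK\colon\R\to\tM$, and define $\kappa\in\pi_1(M)$ by $\tK(t+1)=\kappa\tK(t)$. Let $\tau(t)$ be the leaf through $\tK(t)$. There are $n$ points of $\partial F$ \emph{over} each point of $K$. We denote an arc in $\partial F$ by the parameter interval $[s,t]$ that it covers, and call $t-s$ its length.

Along the monotone arcs of $K$, make the sheets of $F$ transverse to $\Fo$. Near each maximum, squeeze all $n$ sheets into a narrow sector below $K$. Near each minimum, squeeze them into a sector above $K$. The leaves then cut $F$ in small nested arcs around each point over an extremum.

By general position (\cite[\S3]{Gab00}, \cite{CC}), the induced foliation has finitely many singularities in the interior of $F$, all centers or saddles. A leaf meets a transversal in a countable set, so we may place the saddles on distinct leaves of $\Fo$. Finally, flatten $F$ near each saddle so that the saddle point becomes a small horizontal disk, which we call a \emph{plateau}. The four separatrices now start on its boundary. We do not need to remove the centers. A point of $K$ is \emph{regular} if its leaf contains no center or plateau. All but countably many points are regular.

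\subsection{Trajectories}
Since $F$ is oriented compatibly with $K$, we can orient the induced foliation so that it enters $F$ over the ascending arcs and exits over the descending arcs. The four sectors at a plateau lie alternately above and below it.

A \emph{positive trajectory} starts on $\partial F$ and follows the induced foliation. When it reaches a plateau, it runs along the boundary of the plateau, past the adjacent upper sector, to the next separatrix. \emph{Negative trajectories} use the lower sectors instead. Over a regular point the two kinds agree. We use three properties of trajectories.

\smallskip
\noindent\textbf{(T1)} \emph{Trajectories of the same sign are embedded and pairwise disjoint. A compact subarc of a positive (negative) trajectory has a collar on its upper (lower) side that is foliated as a product.}

\smallskip
\noindent\textbf{(T2)} \emph{If two trajectories with different starting points meet, they reach one plateau along its two incoming separatrices and coincide after leaving it. Two compact trajectories with the same starting point and different endpoints coincide up to a plateau and are disjoint afterwards.}

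\smallskip
\noindent\textbf{(T3)} \emph{A noncompact trajectory meets an essential simple closed transversal in the interior of $F$, and is not contained in a disk.}

\smallskip
Property (T1) is clear from the local model. For (T2), recall that a leaf contains at most one plateau, and note that an upper and a lower sector share exactly one separatrix. No separatrix returns to the plateau in either situation of (T2), since that would leave only one way in from $\partial F$ and only one way out.

For (T3), a noncompact trajectory crosses some short transversal in the interior of $F$ repeatedly, always in the same direction. Take the segment between two successive crossings, close it up along the transversal, and tilt it in its collar. The result is a simple closed transversal meeting the trajectory, and it is nontrivial in $\pi_1(M)$. If the trajectory lay in a disk, this curve could be taken in a slightly larger disk, which is impossible. The same argument applies to trajectories followed backwards from points over descending arcs.

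\subsection{Shortcuts}
We will repeatedly isotope an arc of $K$ inside an embedded surface, fixing its endpoints and avoiding the rest of $K$. By minimality, such a move cannot decrease $b$.

A \emph{rectangle} is a disk in $F$ bounded by two disjoint trajectories or initial segments of trajectories, called its \emph{edges}, and by two other arcs, called its \emph{sides}. One side lies in $\partial F$. The other lies in $\partial F$ or is a transversal in the interior of $F$.

\begin{lemma}\label{lem:rectangle}
If a side $A\subset\partial F$ of a rectangle has length at most $1$, then the opposite side $A'$ contains at least as many extrema as $A$.
\end{lemma}

\begin{proof}
If $A'\subset\partial F$, push it slightly into the rectangle, keeping its number of extrema. The image of the rectangle now meets $K$ only in $f(A)$. It is embedded, except that two corners are identified if $A$ has length $1$. Push $f(A)$ across it to the union of the two edges and $A'$. The two sides leave a given edge in the same direction, upwards or downwards. So the new arc begins and ends in the same directions as the old one, and the claim follows from the minimality of $b$.
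\end{proof}

Let $y$ be an interior point of an ascending arc and let $\epsilon$ be a sign. A \emph{bigon} at $(y,\epsilon)$ is a rectangle with both sides in $\partial F$ such that:
\begin{itemize}
\item its edges are trajectories of sign $\epsilon$ that start over $y$, on opposite sides;
\item its sides contain no other point over $y$.
\end{itemize}
The sides have the form $[y,z]$, $[y,z']$ or the form $[z,y]$, $[z',y]$. We call the bigon \emph{upper} or \emph{lower} accordingly. By Lemma \ref{lem:rectangle}, the two sides contain the same odd number of extrema. The bigon is \emph{simple} if this number is $1$. The map $f$ glues the two sides along their common part, so the image of a bigon is an embedded M\"obius band.

A \emph{cap} at $(y,\epsilon)$ is one of the following:
\begin{itemize}
\item a disk cut off from $F$ by a trajectory of sign $\epsilon$ (its edge), which meets $\partial F$ in an arc $[y,z]$ containing exactly one extremum;
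\item a simple upper bigon at $(y,\epsilon)$ whose edges lie in comparable leaves when the bigon is lifted to $\tM$.
\end{itemize}
We call these \emph{disk caps} and \emph{bigon caps}. \emph{Cups} are defined in the same way, using arcs $[z,y]$ and lower bigons. Reversing both the orientation of $K$ and the co-orientation of $\Fo$ exchanges caps with cups and exchanges the two signs.

By (T1), a cap or cup at $(y,+)$ gives one at every point slightly above $y$, and a cap or cup at $(y,-)$ gives one at every point slightly below $y$. Here we use that comparability of two leaves is an open condition.

\subsection{Flattening a cap}
Fix an ascending arc $[m_-,m_+]$ and a point $y$ in its interior. For $t$ in this arc, let $t^*$ be the point of the next descending arc with $\tau(t^*)=\tau(t)$, if there is one. Define $t_*$ in the same way on the preceding descending arc. By \eqref{eq:between}, if $y^*$ exists, then $t\mapsto t^*$ is a decreasing homeomorphism from $[y,m_+]$ onto $[m_+,y^*]$.

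\begin{lemma}\label{lem:flatten}
Let $P$ be a cap at $(y,+)$. Then $y^*$ exists, and the following hold.
\begin{enumerate}
\item The arc $[y,y^*]$ is isotopic in $f(P)$, rel endpoints, to a horizontal arc. The isotopy meets $K$ only in $[y,y^*]$, and it avoids the interiors of the edges until its last moment. The horizontal arc contains one edge $e$ of $P$ and misses the interior of any other edge. The edge $e$ ends over $y^*$ for a disk cap, and over a point of $(y,y^*)$ for a bigon cap.
\item Every regular $t\in(y,m_+)$ has a cap inside $P$ that is disjoint from the edges of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper collars of the edges lie in $P$. Hence no horizontal path in $P$ joins an edge to a point off the edges.

For a disk cap, $y^*=z$ and (1) is clear. Let $P$ be a bigon cap with sides $[y,z]$ and $[y,z']$, where $z\leq z'$, and let $B=f(P)$. Lift $P$ to a disk $\widetilde P$ with sides $\tK[y,z]$ and $\gamma\tK[y,z']$. Its edges give
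\begin{equation}\label{eq:edges}
\tau(y)=\gamma\tau(z'),\qquad \tau(z)=\gamma\tau(y).
\end{equation}

\emph{Step 1: $z<z'$.} Suppose that $z=z'$. Then $\partial B$ is a simple closed curve in a leaf and represents $\gamma^2$. By Lemma \ref{lem:swap}(1), $\gamma=1$. So $B$ lifts to $\tM=\R^3$. Raise $y$ slightly to a regular point; by \eqref{eq:edges} we still have $z=z'$. The plane $\tau(y)$ then meets the lifted band in its boundary and in finitely many circles interior to the disk $\widetilde P$. A core of the band can be chosen to avoid these circles, so it has linking number zero with the boundary. But the core and the boundary of a M\"obius band in $\R^3$ have odd linking number. Hence $z<z'$.

Now $\tau(z')<\tau(z)$, and $\tau(y)$ is comparable to $\tau(z)$. If $\tau(y)\geq\tau(z)$, then \eqref{eq:edges} would give $\tau(z')\geq\tau(y)\geq\tau(z)$. Therefore
\[
\tau(z')<\tau(y)<\tau(z)=\gamma\tau(y).
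\]
So $y^*$ exists and lies in $(z,z')$.

\emph{Step 2: the horizontal arc.} Consider the strip $\widetilde B=\bigcup_j\gamma^j\widetilde P$. Each of its two boundary lines consists of edges and translates of $\tK[z,z']$, and is weakly monotone. The leaf $\tau(y)$ meets one of these lines only in $\tK(y^*)$. It meets the other exactly in the two edges at $\tK(y)$.

Start at $\tK(y^*)$ and follow positive trajectories through the translates of $\widetilde P$, alternately backwards and forwards. Each of them is compact by (T3). The resulting path lies in $\tau(y)$. It is embedded, and so is its projection to $B$, since the leaves $\gamma^j\tau(y)$ are distinct.

We claim that this path reaches the other boundary line. If not, it is infinite. It meets each $\gamma^j\tK[y,z]$ at most twice, and it misses those with $j\geq1$, which lie above $\tau(y)$. So it crosses $\gamma^{-j}\widetilde P$ from side to side for all large $j$. Equivalently, a trajectory in the leaf $\gamma^j\tau(y)$ crosses $\widetilde P$.

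Write $\gamma^j\tau(y)=\tau(t_j)$ with $t_j\in(y,m_+)$. This leaf meets $\partial\widetilde P$ in four points, which the positive trajectories must pair as
\[
\tK(t_j)\longrightarrow\gamma\tK(t_{j-1}^*),\qquad
\gamma\tK(t_{j-1})\longrightarrow\tK(t_j^*).
\]
The $t_j$ increase to a limit $w$. We have $w<m_+$, because trajectories near $m_+$ are small arcs. The two negative trajectories in $P$ that start over $w$ are compact by (T3). By (T1), each ends over $w^*$ on the opposite side. Thus $\gamma$ fixes $\tau(w)$, and the two trajectories project to a simple closed curve in a leaf representing $\gamma^2$. Lemma \ref{lem:swap}(1) gives $\gamma=1$, contradicting $\gamma\tau(y)>\tau(y)$. This proves the claim.

The path must arrive at $\gamma^{-1}\tK(z)$, since the only trajectories of $\widetilde B$ at $\tK(y)$ and $\gamma\tK(z')$ are edges. Continue along the edge from $\gamma^{-1}\tK(z)$ to $\tK(y)$, and project to $B$. We obtain an embedded horizontal arc that is homotopic in $B$, rel endpoints, to $[y,y^*]$. Push the interiors of both arcs into the interior of $B$. They are then isotopic rel endpoints through properly embedded arcs \cite{Eps}. The interior of $B$ meets $K$ only in $(y,z)$, so (1) follows.

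\emph{Step 3: smaller caps.} For $t$ as in (2), the trajectories in $P$ that start over $t$ stay off the edges and are compact. If one of them returns to the boundary arc on which it started, it cuts off a disk cap. Otherwise $P$ is a bigon, and the two trajectories bound a simple upper bigon. Its lifted edges are comparable, since all leaves that meet $\tK[y,z]$ belong to $\tau([y,m_+])$.
\end{proof}

\begin{lemma}\label{lem:cancel}
There cannot be both a cap $P_+$ at $(y,+)$ and a cup $P_-$ at $(y,-)$.
\end{lemma}

\begin{proof}
Let $P_\pm^\circ$ be $P_\pm$ with its edges removed. The edges of $P_-$ start outside $P_+^\circ$ and cannot enter it. The set $P_+^\circ$ is connected and contains a point over a maximum, whereas $P_-$ contains no such point. Hence $P_+^\circ\cap P_-=\emptyset$. Likewise $P_-^\circ\cap P_+=\emptyset$.

Suppose first that the interiors of $[y_*,y]$ and $[y,y^*]$ overlap in $K$. Then $b=1$ and $y_*+1<y^*$. Choose a regular $w\in(y_*+1,y^*)$. There are regular points $s<y<t$ with $t^*=w=s_*+1$. By Lemma \ref{lem:flatten}(2), we have a cap at $t$ in $P_+^\circ$ and a cup at $s$ in $P_-^\circ$. The isotopies that flatten $[t,w]$ and $[w,s+1]$ meet only at $w$. Performing both removes the descending arc, which contradicts the minimality of $b$.

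Now suppose that the interiors are disjoint. We flatten $[y_*,y]$ and $[y,y^*]$ at the same time. Apart from their endpoints, the two arcs can meet only at the last moment, along the edges $e_\pm$ of Lemma \ref{lem:flatten}(1).

These edges do not have the same two endpoints. Indeed, a common terminal point forces $y^*=y_*+1$ and forces both $P_\pm$ to be disks. If the initial points also agreed, the two disks would contain a whole component of $\partial F$ of length $1$, contrary to \eqref{eq:p2}.

By (T2), then, $e_+$ and $e_-$ are disjoint or share a single initial or terminal segment. In the latter case the flattened curve doubles back along that segment. Just before the last moment its two strands lie on opposite sides of the segment in $F$, and we remove them by pushing across the thin disk between them. In either case we obtain a knot isotopic to $K$ in which the ascending arc $[m_-,m_+]$ has disappeared. This again contradicts the minimality of $b$.
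\end{proof}

\subsection{Thick points}
Call $(y,\epsilon)$ \emph{thick} if it has neither a cap nor a cup.

\begin{proposition}\label{prop:thick}
Every ascending arc contains a thick pair $(y,\epsilon)$. For a thick pair, no trajectory of sign $\epsilon$ that starts over $y$ cuts off a disk from $F$.
\end{proposition}

\begin{proof}
Regular points near $m_+$ have caps, and those near $m_-$ have cups. No regular point has both, by Lemma \ref{lem:cancel}. So the infimum $y$ of the regular points with caps lies in $(m_-,m_+)$. There is no cap at $(y,-)$, since points slightly below $y$ would then have caps. There is no cup at $(y,+)$, since all regular points in some interval $[y,y+\eta)$ would then have cups. By Lemma \ref{lem:cancel}, one of $(y,+)$ and $(y,-)$ is thick.

Suppose that a trajectory of sign $\epsilon$ starting over $y$ cuts off a disk, and take an innermost such disk. By (T1) and (T3), its arc in $\partial F$ contains no other point over $y$, so this arc has length less than $1$. Push it across the disk. By the minimality of $b$, it contains exactly one extremum. The disk is therefore a cap or a cup, which is excluded.
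\end{proof}

\section{Parallel trajectories and the position of the core}\label{sec:count}

Fix a thick pair on each ascending arc, and let $(y,\epsilon)$ be one of them.

\subsection{Bigons give reflections}
Let $Q$ be a bigon at $(y,\epsilon)$. The edges of a lift of $Q$ start at points $h_1\tK(y)$ and $h_2\tK(y)$. The element $\gamma(Q)=h_1^{-1}h_2$ is well defined up to inversion.

\begin{lemma}\label{lem:bigon}
The element $\gamma(Q)$ is a reflection. Up to inversion, it depends only on the number of extrema in a side of $Q$ and on whether $Q$ is upper or lower.
\end{lemma}

\begin{proof}
By symmetry we may assume that $Q$ is upper. Lift it so that its sides begin at $\tK(y)$ and $\gamma\tK(y)$, where $\gamma=\gamma(Q)$. Let $c\in(y,y+1)$ be the middle extremum of the sides. Let $w$ be the chosen thick point on the ascending arc adjacent to $c$.

\emph{Step 1: $Q$ contains a simple bigon at $w$ whose sides contain $c$.} There is nothing to prove if $Q$ is simple. Otherwise each side has a point over $w$ in its interior. Let $d$ be the trajectory, of the sign chosen for $w$, that starts at this point on a side $A$.

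Suppose that $d$ meets an edge $e$ of $Q$. By (T2), it merges with $e$ at a plateau. It cannot end on $A$, by Proposition \ref{prop:thick}, so $e$ starts on $A$. The two incoming separatrices, joined across the plateau, form a horizontal arc that cuts off $[y,w]\subset A$. Pushing $[y,w]$ to this arc would decrease $b$.

So $d$ misses the edges. By (T3) and Proposition \ref{prop:thick}, it ends on the opposite side. Apply Lemma \ref{lem:rectangle} to both sides of the rectangle between $d$ and an edge. It shows that $d$ ends over the descending arc adjacent to $c$. The two trajectories that start over $w$ therefore bound the required simple bigon.

\emph{Step 2: $\gamma$ interchanges two leaves determined by $c$.} By symmetry, assume that $c$ is a maximum. The lifted simple bigon has sides $\tK[w,z]$ and $\gamma\tK[w,z']$. Its edges lie in the leaves
\[
E=\tau(w)=\gamma\tau(z'),\qquad E'=\tau(z)=\gamma\tau(w).
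\]
These are incomparable, because the bigon is not a cap.

By \eqref{eq:between}, the leaves that meet both monotone arcs of $\tK$ at $c$ form an interval with top $\tau(c)$. This interval contains none of $\tau(w)$, $\tau(z)$, $\tau(z')$, so it is open at the bottom. It thus has the form
\[
\tau((u,c])=\tau([c,u')),\qquad w\leq u<c<u'\leq\min\{z,z'\}.
\]
The leaves $L=\tau(u)$ and $L'=\tau(u')$ are non-separated and incomparable, and they depend only on $c$.

A leaf other than $E,E'$ separates $E$ from $E'$ exactly when $\tK[w,z]$ crosses it once. Hence, by \eqref{eq:between}, $L$ is the largest leaf $\geq E$ that equals $E$ or separates $E$ from $E'$. Exchanging $E$ and $E'$ in this description gives $L'$. The same descriptions apply to the other side $\gamma\tK[w,z']$, which runs from $E'$ to $E$. Therefore $\gamma L=L'$ and $\gamma L'=L$.

\emph{Step 3: $\gamma$ generates the stabilizer of $\{L,L'\}$.} If $u=w$, then $z=z'=u'$, and the two edges project to a simple closed curve representing $\gamma^2$. If $u>w$, then $L$ meets the boundary of the lifted simple bigon only in $\tK(u)$ and $\gamma\tK(u')$. Similarly $L'$ meets it only in $\gamma\tK(u)$ and $\tK(u')$. Each pair of points is joined by a positive trajectory, and these two trajectories again project to a simple closed curve representing $\gamma^2$. In both cases the curve lies in $L/\mathrm{Stab}(L)$, so Lemma \ref{lem:swap}(2) applies.
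\end{proof}

\begin{lemma}\label{lem:three}
There are no four parallel trajectories $e_1,e_2,e_3,e_4$ such that the three successive rectangles $Q_1,Q_2,Q_3$ between them are bigons at $(y,\epsilon)$.
\end{lemma}

\begin{proof}
Such bigons would be alternately upper and lower. By symmetry, assume that $Q_1$ and $Q_3$ are upper. Lift their union with $Q_2$ so that $e_1,\dots,e_4$ start at
\[
\tK(y),\quad\gamma\tK(y),\quad\kappa\tK(y),\quad\gamma\kappa^{-1}\tK(y).
\]
The last point has this form because the two sides of the union are oriented in opposite directions. Up to inversion,
\[
\gamma(Q_1)=\gamma,\qquad\gamma(Q_2)=\kappa^{-1}\gamma,\qquad\gamma(Q_3)=\kappa^{-1}\gamma\kappa^{-1}.
\]
The arc between the starting points of $e_1$ and $e_3$ contains $2b$ extrema, as does the arc between those of $e_2$ and $e_4$. So the sides of $Q_1$ and $Q_3$ contain equally many extrema. Lemma \ref{lem:bigon} now gives $\kappa^{-1}\gamma\kappa^{-1}=\gamma^{\pm1}$.

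If the sign is positive, then $2[K]=0$ in $H_1(M)$, contrary to $n>2$. If it is negative, then $(\kappa^{-1}\gamma)^2=1$. This gives $\gamma(Q_2)=1$, contrary to Lemma \ref{lem:bigon}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We keep the assumptions of \S\ref{sec:thin}. We must show that $n\leq9\x$ and that $\Fo$ has a reflection.

Consider the $n$ trajectories of sign $\epsilon$ that start over $y$. If one of them is noncompact, cut $F$ along a closed transversal that it meets, as in (T3). Stop each trajectory when it first reaches the new boundary, and repeat in the cut surface. After at most $n$ steps we obtain a surface $F'$ with $\chi(F')=-\x$ and no disk components. The trajectories have become $n$ disjoint properly embedded arcs in $F'$. Each arc is essential, either by Proposition \ref{prop:thick} or because it joins different boundary components.

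Two adjacent parallel arcs bound a rectangle whose sides contain no other point over $y$. Suppose that they start on the same side. That side has length $1$ and contains $2b$ extrema. The opposite side is either a transversal or an arc of $\partial F$ that ends over descending arcs and misses the points over $y$. So it contains at most $2b-2$ extrema, contrary to Lemma \ref{lem:rectangle}. Hence every such rectangle is a bigon. By Lemma \ref{lem:three}, a parallelism class contains at most three arcs.

No annular component of $F'$ meets $\partial F$. Indeed, if only one of its boundary circles lay in $\partial F$, then by \eqref{eq:p2} it would contain two adjacent parallel arcs starting on the same side. If both did, it would contain $2p\geq4$ parallel arcs.

A compact surface with $\chi<0$ contains at most $-3\chi$ disjoint, pairwise non-parallel essential arcs. Our arcs therefore fall into at most $3\x$ parallelism classes, and $n\leq9\x$. Since $n>3\x$, some class contains two arcs. So there is a bigon, and Lemma \ref{lem:bigon} gives a reflection.
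\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We need only treat the case in which $K$ lies in a leaf $S$. The curve $K$ is nontrivial in $\pi_1(S)$, because $n>1$. The fundamental group of an orientable surface is countable and left-orderable, so it embeds in $\mathrm{Homeo}_+([0,1])$.

Blow up $S$ to $S\times[0,1]$ and insert the foliated bundle with this holonomy \cite[\S7]{KR19}. The new foliation is taut. Its tangent plane field is $C^0$-close to $T\Fo$, so the Euler class is unchanged. The holonomy along $K$ is nontrivial, so the annulus $K\times[0,1]$ contains a closed transversal isotopic to $K$. A thin neighborhood of this transversal is foliated by meridian disks.
\end{proof}

\section{Euler class and restrictions on filling slopes}\label{sec:euler}

\subsection{General fillings}
We first recall Hu's results. Suppose that a taut foliation $\Fo$ on $X(p/q)$ meets $N$ in meridian disks. Let $\sigma$ be an outward pointing section of $T\Fo$ along $\partial X$, and let $a_0$ be the value on $[F]$ of the relative Euler class determined by $\sigma$. Thurston's inequality, in the form of \cite[Theorem 5.1]{Hu}, gives
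\begin{equation}\label{eq:thurston}
|a_0|\leq\x,\qquad a_0\equiv\x\pmod2.
\end{equation}
If $e(\Fo)=0$, then $k$ divides $a_0$, and $(a_0/k)q\equiv1\pmod p$ for a suitable co-orientation \cite[Theorem 3.4]{Hu}.

\begin{proof}[Proof of Theorem \ref{thm:euler}]
By Theorem \ref{thm:main}(2), we may assume that $\Fo$ meets $N$ in meridian disks. Then $e(\Fo)$ is the sum of the relative Euler classes over $X$ and over $N$. These are Poincar\'e dual to $\pm a_0[\mu]$ and $\pm[K]$. The class $[K]$ generates $H_1(X(p/q))\cong\Z/p$, and $[\mu]=\pm q[K]$. The theorem follows from \eqref{eq:thurston}, with $a=\pm a_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slopes}]
The congruence follows from Theorem \ref{thm:main}(2) and the results just recalled.

For (1), take a sequence of distinct slopes in $\mathcal Z_X$. If $p$ is bounded along a subsequence, that subsequence converges to $0$. Otherwise $p\to\infty$, and after passing to a subsequence we have $aq=1+sp$ with $s\in\Z$ and a fixed $a\neq0$. Then
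\[
\frac qp=\frac sa+\frac1{ap},
\]
so $q/p$ can accumulate only in $\frac1a\Z\cup\{\infty\}$. Every limit point of $\mathcal Z_X$ therefore lies in $\Q\cup\{\frac10\}$.

For (2), only finitely many slopes satisfy both $kp\leq\max\{2,9\x\}$ and $|p/q|\geq1$. If $kp>\max\{2,9\x\}$ and $|q|\geq2$, then $s\neq0$ in the equation $aq=1+sp$. This gives $|p/q|\leq|a|+\frac12<\frac{\x}{k}+1$.
\end{proof}

\subsection{Knots in $S^3$}
From now on $X$ is the exterior of a knot of genus $g\geq1$ in $S^3$, so that $\x=2g-1$. The congruence above does not exclude the slopes $\pm(\x+\frac1{|q|})$. To deal with them we use Heegaard Floer homology, as in \cite{BGHM}, but only after a further surgery. We need two known facts.

\smallskip
\noindent\textbf{(F1)} Let $(Y,\xi)$ be a contact $\Q$-homology sphere. Suppose that it is one of several boundary components of a compact connected symplectic $4$-manifold with weakly convex boundary. Then $HF_{\mathrm{red}}(Y,\mathfrak s_\xi)\neq0$. See the proof of \cite[Theorem 1.4]{OS04}.

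\smallskip
\noindent\textbf{(F2)} Let $p,q>0$. The rational surgery formula \cite{OS11} labels the spin$^c$ structures on $X(p/q)$ as $\mathfrak s_i$, $i\in\Z/p$. The labelling is affine, with step $\pm PD[K]$, and conjugation acts by $i\mapsto q-1-i$. If $p/q\geq\x$, then $HF_{\mathrm{red}}$ is supported on the labels with $q(1-g)\leq i\leq qg-1$ \cite[Lemma 2.5]{BGHM}. Setting $j=2i+1-q$, we see that $HF_{\mathrm{red}}(X(p/q),\mathfrak s)\neq0$ implies
\[
c_1(\mathfrak s)=\pm j\,PD[K]\quad\text{with}\quad|j|\leq\x q-1,\quad j\equiv\x q-1\pmod 2.
\]

\begin{proposition}\label{prop:transverse}
Suppose that $|p/q|>2g-1$ and $|q|>1$. If a taut foliation $\Fo$ on $X(p/q)$ meets $N$ in meridian disks, then $e(\Fo)\neq0$.
\end{proposition}

\begin{proof}
After taking a mirror image we may assume that $q\geq2$. Suppose that $T\Fo$ has a nowhere vanishing section $v$. Let $\alpha=p\mu+q\lambda$, and let $\beta$ be the slope obtained by pushing $K$ in the direction of $v$.

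The winding number of $\sigma$ relative to $v$ defines a homomorphism $H_1(\partial X)\to\Z$. It takes the values $\pm1$, $0$ and $\pm a_0$ on $\alpha$, $\beta$ and $\lambda$ respectively. So, up to sign, it is the intersection number with $\beta$. Hence $\beta=|a_0|\mu+s\lambda$ with $|a_0|q-sp=\pm1$. Since $q\geq2$ and $|a_0|q\leq\x q<p$, this forces
\[
\beta=\x\mu+\lambda,\qquad p=\x q+1.
\]

Approximate $\Fo$ by a positive contact structure $\xi$ transverse to $K$. Then $(X(p/q),\xi)$ is one end of a symplectic manifold $X(p/q)\times[-1,1]$ with weakly convex boundary \cite{ET,Bow,KR17}. The section $v$ also trivializes $\xi$.

Take a Legendrian approximation of $K$ and stabilize it negatively until its rotation number with respect to $v$ is $1-m$, where $m$ is large and even. The difference $tb-\mathrm{rot}$ is the self-linking framing $\beta$, so the contact framing is now $\beta$ with $1-m$ twists. Legendrian surgery on this knot gives a contact structure $\xi'$ on the filling $X(p'/q')$ along $m\alpha\pm\beta$. Here
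\[
q'=mq\pm1,\qquad p'=mp\pm\x=\x q'+m,
\]
and $p'$ is odd. If $K'$ is the new core, then $c_1(\xi')=\pm(m-1)PD[K']$ by the rotation number formula \cite[Proposition 2.3]{Gom}.

Attaching the corresponding Weinstein handle preserves weak convexity \cite{EH}. So (F1) and (F2) give an integer $j$ with
\[
j\equiv m-1\pmod{p'},\qquad|j|\leq\x q'-1,\qquad j\equiv\x q'-1\pmod2.
\]
Both $\x$ and $q'$ are odd, so $j$ is even. Thus $j-(m-1)$ is odd, and is therefore a nonzero multiple of $p'$. It follows that $j\leq m-1-p'=-\x q'-1$ or $j\geq m-1+p'$. Both contradict $|j|\leq\x q'-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S3}]
By \cite[Theorem 1.3]{BGHM}, $q$ is odd. Hence $|q|\geq3$ and $p>3\x$. By Proposition \ref{prop:transverse}, the conclusion of Theorem \ref{thm:main}(2) fails for $\Fo$. So $p\leq9\x$ and $\Fo$ has a reflection. Finally, $|q|\x<p\leq9\x$ gives $|q|\leq7$.
\end{proof}

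\begin{proof}[Proof of Corollary \ref{cor:anosov}]
An $\R$-covered foliation has no pair of distinct non-separated leaves, and hence has no reflection.

The weak stable foliation of an orientable Anosov flow is taut and co-oriented, and the flow direction shows that its Euler class is zero. In the orbit space of the lifted flow, which is a plane, it induces an oriented foliation by lines. The group $\pi_1$ preserves this orientation. Two non-separated lines are ordered according to which of them the nearby lines pass first; compare \cite{Fen}. Deck transformations preserve this order, so again there is no reflection. Theorem \ref{thm:S3} now gives both statements.
\end{proof}

\end{document}
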